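\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{$p$-filtrations of dual Weyl modules near the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p$ with Coxeter number $h$. Under a bound on $p$ which is linear in $h$ we show that the existence of a $p$-filtration on a dual Weyl module is decided by a Levi subgroup, namely the one given by the walls close to the highest weight. It follows that Jantzen's question on $p$-filtrations has a positive answer for almost all $p^2$-restricted weights once $p-p^{2/3}\geq h$, and that for $p\geq 2h-4$ the full question reduces to finitely many weights.
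\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple and simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$. We fix a maximal torus $T$ with character group $X$ and root system $R$, a set $S$ of simple roots, and the Borel subgroup $B\supset T$ whose roots are the negative ones. The set of dominant weights is $X^+$, the Coxeter number is $h$, and
$$X_n=\{\lambda\in X^+\mid \langle\lambda,\alpha^\vee\rangle<p^n \text{ for all }\alpha\in S\}.$$
Each $\lambda\in X$ has a unique expression $\lambda=\lambda^0+p\lambda^1$ with $\lambda^0\in X_1$ and $\lambda^1\in X$.

For $\lambda\in X^+$ let $\nabla(\lambda)=\Ind_B^G\lambda$ be the dual Weyl module and $L(\lambda)$ its socle. We write $M^{(1)}$ for the Frobenius twist of a module $M$. A filtration of a $G$-module is called a $p$-filtration if each of its quotients is isomorphic to $L(\mu^0)\otimes\nabla(\mu^1)^{(1)}$ for some $\mu\in X^+$. Jantzen asked whether every $\nabla(\lambda)$ has one.

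A subset $I\subset S$ determines a Levi subgroup, with dual Weyl modules $\nabla_I(\lambda)$. Let $h(I)$ be the largest Coxeter number of a connected component of $I$, with $h(\emptyset)=1$. We record the walls of the dominant chamber which are close to $\lambda$ by setting
$$I(\lambda)=\{\alpha\in S\mid\langle\lambda^1,\alpha^\vee\rangle<h-2\},\qquad h_\lambda=h(I(\lambda)).$$
Andersen \cite[Theorem 2.5]{A19} proved that $\nabla(\lambda)$ has a $p$-filtration when $p\geq(h-2)h_\lambda$, and hence for every $\lambda$ when $p\geq (h-2)h$. Our main result replaces this product by a sum, together with a condition which only involves the Levi subgroup.

\begin{thm}\label{intro}
Let $\lambda\in X^+$ and assume $p\geq h+h_\lambda-3$.
\begin{enumerate}
\item $\nabla(\lambda)$ has a $p$-filtration if and only if $\nabla_{I(\lambda)}(\lambda)$ has one.
\item Both modules have $p$-filtrations if moreover $p\geq\frac12h_\lambda(h_\lambda+1)-2$.
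\end{enumerate}
\end{thm}

Thus a linear bound on $p$ now allows $h_\lambda$ to grow like $\sqrt h$, whereas in \cite{A19} it forces $h_\lambda$ to stay bounded. This is enough to cover almost all weights already for primes of size $(1+o(1))h$.

\begin{thm}\label{almost all}
Assume $h\leq p-p^{2/3}$. Then the proportion of weights $\lambda\in X_2$ for which $\nabla(\lambda)$ has no $p$-filtration is at most $p^2\exp(-p^{1/6}/4)$. In particular it tends to $0$ as $p\to\infty$, uniformly in $G$.
\end{thm}

From \cite{A19} we take the idea of passing through the group scheme $G_1P$, where $G_1$ is the Frobenius kernel and $P$ is the parabolic subgroup belonging to the nearby walls. There one induces along $B\subset G_1B\subset G_1P\subset G$, and $p$ must be so large that all the dual Weyl modules for the Levi subgroup which turn up are simple. We induce along $B\subset P\subset G_1P\subset G$ instead. The contribution of $\lambda$ then splits off as a tensor factor which need not be simple, and the other factor has small weights whatever $\lambda$ is.

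We do not obtain a linear bound which is valid for every weight. If $I(\lambda)=S$ our condition is still quadratic in $h$. There are only finitely many such $\lambda$, and we show that for $p\geq 2h-4$ Jantzen's question is equivalent to the question for these weights, see Theorem \ref{critical} and Corollary \ref{finite}. Section 3 carries the results over to $p^n$-filtrations, and Section 4 contains the proof of Theorem \ref{almost all}.

The question goes back to \cite{J80}, where it is answered for all $p$ when $\lambda$ is far from every wall. Theorem \ref{intro}(1) may be seen as an extension of that result to all faces of the dominant chamber. Parshall and Scott \cite{PS} gave a positive answer for $p\geq 2h-2$ provided Lusztig's character formula holds for $G$, but by \cite{W} no polynomial bound in $h$ guarantees that formula. Bendel, Nakano, Pillen and Sobaje found counterexamples for $p=2$ and $p=3$ in \cite{BNPS1}, \cite{BNPS2}, and in \cite{BNPS3} they ask whether the answer is positive for all primes above $h$. They also proved, for every $p$, that $p$-filtrations of dual Weyl modules pass from $G$ to its Levi subgroups. This is the ``only if'' part of Theorem \ref{intro}(1). The new part is the converse.

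\section{Main result}

\subsection{Conventions and recollections}
All modules are finite dimensional. We write $\rho$ for half the sum of the positive roots $R^+$ and $\alpha_0$ for the highest short root. So $\alpha_0^\vee$ is the highest coroot and $\langle\rho,\alpha_0^\vee\rangle=h-1$. The Borel subgroup opposite to $B$ is $B^+=TU^+$. We put $\nabla(\lambda)=0$ for $\lambda\notin X^+$.

Let $I\subset S$. We set $R_I=R\cap\Z I$, and we let $P=P_I\supset B$ be the corresponding parabolic subgroup, with Levi factor $H_I\supset T$. The set of $\nu\in X$ with $\langle\nu,\alpha^\vee\rangle\geq0$ for all $\alpha\in I$ is denoted $X_I^+$. The module $\nabla_I(\nu)=\Ind_B^P\nu$ is non-zero exactly for $\nu\in X_I^+$, and then it has a simple socle $L_I(\nu)$. The unipotent radical of $P$ acts trivially on these modules. For $H_I$ the quotients allowed in a $p$-filtration are the modules $L_I(\mu^0)\otimes\nabla_I(\mu^1)^{(1)}$ with $\mu\in X_I^+$.

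The group scheme $G_1P$ is the inverse image of $P$ under the Frobenius morphism. Hence $E^{(1)}$ is a $G_1P$-module for each $P$-module $E$. Since the $L(\sigma)$ with $\sigma\in X_1$ are the simple $G_1$-modules, the simple $G_1P$-modules are the
$$L(\sigma)\otimes L_I(\nu)^{(1)},\qquad \sigma\in X_1,\ \nu\in X_I^+ .$$
For $P=B$ these are the modules $L(\sigma)\otimes p\nu$. We put $\hat Z(\lambda)=\Ind_B^{G_1B}\lambda$.

We shall use the following known facts.

\begin{enumerate}
\item[(a)] If $B\subset P'\subset P$ are parabolic subgroups, $E$ is a $P'$-module and $\sigma\in X_1$, then for all $i$ we have \cite[I.4.8, I.6.11]{RAG}
$$R^i\Ind_{G_1P'}^{G_1P}(L(\sigma)\otimes E^{(1)})\simeq L(\sigma)\otimes(R^i\Ind_{P'}^{P}E)^{(1)}.$$

\item[(b)] If $\xi\in X_I^+$ and $\xi+\rho\in X^+$, then $\Ind_P^G\nabla_I(\xi)=\nabla(\xi)$ and $R^i\Ind_P^G\nabla_I(\xi)=0$ for $i>0$. This follows from Kempf's vanishing theorem for $H_I$ and $G$, see \cite[I.4.5, II.4.5, II.5.4]{RAG}.

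\item[(c)] If $\xi\in X_I^+$ and $\langle\xi+\rho,\beta^\vee\rangle\leq p$ for all $\beta\in R_I\cap R^+$, then $\nabla_I(\xi)$ is simple \cite[II.5.6]{RAG}.

\item[(d)] For a reductive group, a tensor product of dual Weyl modules has a good filtration (Wang, Donkin, Mathieu), and the multiplication $\nabla(\zeta)\otimes\nabla(\chi)\to\nabla(\zeta+\chi)$ is surjective for dominant $\zeta,\chi$. If a module and a submodule have good filtrations, then so has the quotient. See \cite[II.4.21, II.14.20, II.4.17]{RAG}.

\item[(e)] If $p\geq2h-2$ and $\sigma\in X_1$, then the projective cover $Q(\sigma)$ of the $G_1$-module $L(\sigma)$ extends to a $G$-module \cite[II.11.11]{RAG}.

\item[(f)] If $\lambda\in X^+$ and $\nabla(\lambda)$ has a $p$-filtration, then so has $\nabla_I(\lambda)$ for every $I\subset S$ \cite[Theorem 2.4.1]{BNPS2}.
\end{enumerate}

We also need the estimates in \cite[Lemma 2.1]{A19}. They say in particular that every composition factor $L(\sigma)\otimes p\nu$ of $\hat Z(\lambda)$ satisfies
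\begin{equation}\label{estimates}
\langle\nu-\lambda^1,\alpha^\vee\rangle\geq-(h-1)\ \text{ for all }\alpha\in S,\qquad \langle\nu-\lambda^1,\alpha_0^\vee\rangle\leq h-2 .
\end{equation}

If $J\subset S$ is connected, the derived group $G(J)$ of $H_J$ is simple and simply connected with Coxeter number $h(J)$, and $\nabla_J(\lambda)$ restricts to a dual Weyl module for $G(J)$. A $p$-filtration for $H_J$ clearly restricts to one for $G(J)$. In the other direction we have the following.

\begin{lem}\label{components}
Let $\lambda\in X_I^+$. If for each connected component $J$ of $I$ the $G(J)$-module $\nabla_J(\lambda)$ has a $p$-filtration, then the $H_I$-module $\nabla_I(\lambda)$ has a $p$-filtration.
\end{lem}

\begin{proof}
The derived group $H'$ of $H_I$ is the product of the groups $G(J)$, and as an $H'$-module $\nabla_I(\lambda)$ is the outer tensor product of the $\nabla_J(\lambda)$. So it has a $p$-filtration for $H'$. We have $H_I=ZH'$ for a central torus $Z$, and $Z$ acts on $\nabla_I(\lambda)$ by scalars. The filtration is therefore $H_I$-stable. Let $N$ be one of its quotients and let $\mu\in X$ be the highest weight of $N$. Then $N$ and $L_I(\mu^0)\otimes\nabla_I(\mu^1)^{(1)}$ are isomorphic for $H'$, and $Z$ acts on both through $\mu$. Hence they are isomorphic for $H_I$.
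\end{proof}

\subsection{Lifting filtrations from a Levi subgroup}
Fix $I\subset S$ and $P=P_I$. Let $V$ be the unipotent radical of the opposite parabolic subgroup and $V_1$ its Frobenius kernel. Multiplication $V_1\times P\to G_1P$ is an isomorphism of schemes. So for a $P$-module $E$ we have $\Ind_P^{G_1P}E\simeq k[V_1]\otimes E$ as $T$-modules. In particular $\Ind_P^{G_1P}$ is exact, and each weight of $\Ind_P^{G_1P}E$ has the form
\begin{equation}\label{weights}
\eta-\sum_{\beta\in R^+\setminus R_I}n_\beta\beta,\qquad \eta\text{ a weight of }E,\quad 0\leq n_\beta\leq p-1 .
\end{equation}

\begin{lem}\label{parabolic Verma}
Assume $p\geq h+h(I)-3$ and let $\sigma\in X_1$. If $L(\tau)\otimes L_I(\kappa)^{(1)}$ with $\tau\in X_1$ is a composition factor of $\Ind_P^{G_1P}L_I(\sigma)$, then $L_I(\kappa)=\nabla_I(\kappa)$.
\end{lem}

\begin{proof}
Let $J$ be a connected component of $I$ and let $\gamma$ be the highest short root of $R_J$. The weight $\tau+p\kappa$ can be written as in \eqref{weights} with $\eta$ a weight of $L_I(\sigma)$. We estimate the two terms separately.

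We have $\langle\beta,\gamma^\vee\rangle\geq0$ for all $\beta\in R_I\cap R^+$, and $\sigma-\eta$ is a sum of roots from $I$. Therefore
$$\langle\eta,\gamma^\vee\rangle\leq\langle\sigma,\gamma^\vee\rangle\leq(p-1)\langle\rho,\gamma^\vee\rangle=\frac{p-1}{2}\sum_{\beta\in R_I\cap R^+}|\langle\beta,\gamma^\vee\rangle| .$$
The reflection $s_\gamma$ permutes $R^+\setminus R_I$ and changes the sign of $\langle\beta,\gamma^\vee\rangle$. Therefore
$$-\sum_{\beta\in R^+\setminus R_I}n_\beta\langle\beta,\gamma^\vee\rangle\leq\frac{p-1}{2}\sum_{\beta\in R^+\setminus R_I}|\langle\beta,\gamma^\vee\rangle| .$$
The number $\frac12\sum_{\beta\in R^+}|\langle\beta,\gamma^\vee\rangle|$ does not change when $\gamma$ is replaced by its dominant conjugate $\gamma_+$ under the Weyl group. So it equals $\langle\rho,\gamma_+^\vee\rangle\leq h-1$. As $\tau$ is dominant we obtain
$$p\langle\kappa,\gamma^\vee\rangle\leq\langle\tau+p\kappa,\gamma^\vee\rangle\leq(p-1)(h-1).$$
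Hence $\langle\kappa,\gamma^\vee\rangle\leq h-2$ and $\langle\kappa+\rho,\gamma^\vee\rangle\leq h+h(J)-3\leq p$. Since $\gamma^\vee$ is the highest coroot of $R_J$ and $J$ was arbitrary, the lemma follows from (c).
\end{proof}

We call $I$ \emph{admissible} for $\lambda\in X^+$ if every composition factor $L(\sigma)\otimes p\nu$ of $\hat Z(\lambda)$ has $\langle\nu,\alpha^\vee\rangle\geq-1$ for all $\alpha\in S\setminus I$. By \eqref{estimates} the set $I(\lambda)$ is admissible for $\lambda$.

\begin{thm}\label{lifting}
Let $I$ be admissible for $\lambda\in X^+$ and assume $p\geq h+h(I)-3$. Then $\nabla(\lambda)$ has a $p$-filtration if and only if $\nabla_I(\lambda)$ has one.
\end{thm}

\begin{proof}
One implication is (f). For the other suppose that $\nabla_I(\lambda)$ has a $p$-filtration, and put
$$Y=\Ind_B^{G_1P}\lambda=\Ind_P^{G_1P}\nabla_I(\lambda)=\Ind_{G_1B}^{G_1P}\hat Z(\lambda).$$

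We first apply the exact functor $\Ind_P^{G_1P}$ to the given filtration. Each $\nabla_I(\mu^1)^{(1)}$ is a $G_1P$-module, so by the tensor identity we get a filtration of $Y$ with quotients
$$\bigl(\Ind_P^{G_1P}L_I(\mu^0)\bigr)\otimes\nabla_I(\mu^1)^{(1)} .$$
Refine it by means of a composition series of each left hand factor. By Lemma \ref{parabolic Verma} the new quotients have the form $L(\tau)\otimes(\nabla_I(\kappa)\otimes\nabla_I(\mu^1))^{(1)}$. By (d), applied to $H_I$, a further refinement gives a filtration
\begin{equation}\label{filtration of Y}
0=Y_0\subset Y_1\subset\dots\subset Y_r=Y,\qquad Y_j/Y_{j-1}\simeq L(\tau_j)\otimes\nabla_I(\xi_j)^{(1)},
\end{equation}
by $G_1P$-submodules, with $\tau_j\in X_1$ and $\xi_j\in X_I^+$.

We claim that each $\xi_j+\rho$ is dominant. Apply the left exact functor $\Ind_{G_1B}^{G_1P}$ to a composition series of $\hat Z(\lambda)$. By (a) this gives a second filtration of $Y$, whose quotients embed into modules $L(\sigma)\otimes\nabla_I(\nu)^{(1)}$ with $L(\sigma)\otimes p\nu$ a composition factor of $\hat Z(\lambda)$. Now $L(\tau_j)\otimes L_I(\xi_j)^{(1)}$ is a composition factor of $Y$. So $L_I(\xi_j)$ is a composition factor of $\nabla_I(\nu)$ for one of these $\nu$, and $\nu-\xi_j$ is a sum of roots from $I$. For $\alpha\in S\setminus I$ it follows that
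$$\langle\xi_j,\alpha^\vee\rangle\geq\langle\nu,\alpha^\vee\rangle\geq-1 ,$$
because $I$ is admissible. As $\xi_j\in X_I^+$ the claim is proved.

By (a) and (b) we now have $R^i\Ind_{G_1P}^G(Y_j/Y_{j-1})=0$ for $i>0$, and
$$\Ind_{G_1P}^G(Y_j/Y_{j-1})\simeq L(\tau_j)\otimes\nabla(\xi_j)^{(1)} .$$
Induction on $j$ gives $R^1\Ind_{G_1P}^GY_j=0$ for all $j$. Hence the submodules $\Ind_{G_1P}^GY_j$ of $\Ind_{G_1P}^GY=\nabla(\lambda)$ have successive quotients $L(\tau_j)\otimes\nabla(\xi_j)^{(1)}$. After deleting repetitions we have a $p$-filtration.
\end{proof}

\subsection{Weights close to all the walls}
Theorem \ref{lifting} needs an input for the Levi subgroup. One could use \cite[Theorem 1.1]{A19}, but the following direct argument has a smaller constant.

\begin{lem}\label{B-modules}
Assume $p\geq\frac12h(h+1)-2$. Let $\theta\in X$ and let $E$ be a $B$-module all of whose weights $\nu$ satisfy
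$$\langle\nu-\theta,\alpha^\vee\rangle\geq-(h-1)\ \text{ for all }\alpha\in S,\qquad \langle\nu-\theta,\alpha_0^\vee\rangle\leq h-2 .$$
Then $M=\Ind_B^GE$ has a good filtration.
\end{lem}

\begin{proof}
The elements of $M$ are the morphisms $f:G\to E$ with $f(gb)=b^{-1}f(g)$. Let $f\neq0$ be fixed by $U^+$ and have weight $\xi$. We first prove:
\begin{itemize}
\item[$(*)$] there are $\zeta,\chi\in X^+$ with $\zeta+\chi=\xi$ and a $G$-homomorphism $\nabla(\zeta)\otimes\nabla(\chi)\to M$ whose image contains $f$.
\end{itemize}
Since $U^+B$ is dense in $G$ we have $f(1)\neq0$, and so $\xi$ is a weight of $E$. As $G$ is semisimple and simply connected, $k[G]$ is a unique factorisation domain with only constant units \cite{FI}. Let $d$ be a greatest common divisor of the coordinate functions of $f$. Their span is stable under left translation by $B^+$ and right translation by $B$, and hence so is the line $kd$. This means that $d$ is a highest weight vector in $\nabla(\chi)$ for some $\chi\in X^+$. Then $f'=f/d$ is a $U^+$-fixed vector in $\Ind_B^G(E\otimes(-\chi))$, so its weight $\zeta=\xi-\chi$ is dominant.

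Let $\alpha\in S$ and let $\dot s_\alpha\in G$ represent the reflection $s_\alpha$. The double coset $B^+\dot s_\alpha B$ has codimension one in $G$, and the coordinates of $f'$ have no common factor. Thus $f'(\dot s_\alpha)\neq0$. This is a vector of weight $s_\alpha\zeta$ in $E\otimes(-\chi)$. Consequently $s_\alpha\zeta+\chi=\xi-\langle\zeta,\alpha^\vee\rangle\alpha$ is a weight of $E$, and our hypothesis gives
$$2\langle\zeta,\alpha^\vee\rangle\leq\langle\xi-\theta,\alpha^\vee\rangle+h-1 .$$
Now $\alpha_0^\vee$ is a sum of $h-1$ simple coroots. Adding up we get
$$2\langle\zeta,\alpha_0^\vee\rangle\leq(h-2)+(h-1)^2=h(h-1)-1 .$$
The right hand side is odd, so $\langle\zeta+\rho,\alpha_0^\vee\rangle\leq\frac12h(h+1)-2\leq p$. By (c) the Weyl module with highest weight $\zeta$ is simple. Therefore $f'$ generates a submodule isomorphic to $\nabla(\zeta)$, and multiplication of functions gives the homomorphism in $(*)$.

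To finish we use the standard filtration of $M$ by highest weights. Enumerate $X^+=\{\xi_1,\xi_2,\dots\}$ in such a way that $\xi_i<\xi_j$ implies $i<j$. Let $M_i$ be the largest submodule of $M$ with composition factors among $L(\xi_1),\dots,L(\xi_i)$. Fix $i$ and put $N=M_i/M_{i-1}$, $\xi=\xi_i$. No weight of $M_i$ is larger than $\xi$. So the projection onto the weight space $N_\xi$ induces a $G$-homomorphism
$$\iota:N\to\nabla(\xi)\otimes N_\xi,$$
where $G$ acts trivially on the second factor. It is bijective on $\xi$-weight spaces. Its kernel therefore has no composition factor $L(\xi)$, and is zero by the maximality of $M_{i-1}$.

Let $0\neq f\in(M_i)_\xi=N_\xi$. Then $f$ is fixed by $U^+$. The homomorphism from $(*)$ has image in $M_i$, because all weights of its source are $\leq\xi$. The space $\Hom_G(\nabla(\zeta)\otimes\nabla(\chi),\nabla(\xi))$ is spanned by the multiplication map, which is surjective by (d). Hence $\iota(N)$ contains $\nabla(\xi)\otimes f$. This holds for all $f$, so $N$ is a direct sum of copies of $\nabla(\xi)$.
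\end{proof}

We pass from good filtrations to $p$-filtrations by the functors $\Hom_{G_1}(Q(\sigma),-)$, a familiar tool in this context, see for instance \cite{KN} and \cite[Section 2]{BNPS2}.

\begin{prop}\label{all walls}
If $p\geq\frac12h(h+1)-2$, then $\nabla(\lambda)$ has a $p$-filtration for each $\lambda\in X^+$.
\end{prop}

\begin{proof}
Let $0=Z_0\subset\dots\subset Z_r=\hat Z(\lambda)$ be a composition series. The modules $F_j=\Ind_{G_1B}^GZ_j$ form a filtration of $\nabla(\lambda)$. Fix $j$ and write $Z_j/Z_{j-1}=L(\sigma)\otimes p\nu$. By (a) the quotient $F_j/F_{j-1}$ embeds into $L(\sigma)\otimes\nabla(\nu)^{(1)}$. Since $L(\sigma)$ is simple for $G_1$, the image is $L(\sigma)\otimes N^{(1)}$ for a submodule $N\subset\nabla(\nu)$. It is enough to show that $N$ has a good filtration, for then $N=0$ or $N=\nabla(\nu)$.

Our assumption implies $p\geq2h-2$, so (e) applies. Define $B$-modules $E_i$ by $E_i^{(1)}=\Hom_{G_1}(Q(\sigma),Z_i)$. The tensor identity and Frobenius reciprocity give
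$$\Hom_{G_1}(Q(\sigma),F_i)\simeq(\Ind_B^GE_i)^{(1)} .$$
The functor $\Hom_{G_1}(Q(\sigma),-)$ is exact, it takes $L(\sigma)$ to the trivial module, and it kills the other simple $G_1$-modules. We thus have an exact sequence
$$0\to\Ind_B^GE_{j-1}\to\Ind_B^GE_j\to N\to0 .$$
For the same reason, if $\nu'$ is a weight of $E_i$ then $L(\sigma)\otimes p\nu'$ is a composition factor of $\hat Z(\lambda)$. By \eqref{estimates} we may apply Lemma \ref{B-modules} with $\theta=\lambda^1$ to $E_{j-1}$ and $E_j$. Then $N$ has a good filtration by (d).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{intro}]
Part (1) is Theorem \ref{lifting} for $I=I(\lambda)$. For (2) apply Proposition \ref{all walls} to $G(J)$ for each connected component $J$ of $I(\lambda)$, and then use Lemma \ref{components} and part (1).
\end{proof}

\begin{rem}
In \cite{A19} the number $h_\lambda$ is defined by means of the smallest admissible set, which may be a proper subset of $I(\lambda)$. The proof just given works for any admissible $I$, so Theorem \ref{intro} also holds with that definition. For $h\geq4$ and $I\neq\emptyset$ both of our conditions on $p$ follow from the condition $p\geq(h-2)h(I)$ in \cite[Theorem 2.5]{A19}.
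\end{rem}

A wall which is close to $\lambda$ for $G$ need not be close to $\lambda$ for a Levi subgroup, since the Coxeter number has dropped. The reduction can therefore be repeated. Let us say that a connected subset $J\subset S$ is \emph{critical} for $\lambda$ if
$$\langle\lambda^1,\alpha^\vee\rangle<h(J)-2\ \text{ for all }\alpha\in J\qquad\text{and}\qquad h(J)(h(J)+1)>2p+4 .$$
This only depends on the restriction of $\lambda$ to $G(J)$.

\begin{thm}\label{critical}
Assume $p\geq2h-4$ and let $\lambda\in X^+$. Then $\nabla(\lambda)$ has a $p$-filtration if and only if $\nabla_J(\lambda)$ has one for every $J$ which is critical for $\lambda$. In particular it has a $p$-filtration if there is no critical subset.
\end{thm}

\begin{proof}
The condition is necessary by (f). We prove that it is sufficient by induction on the rank. If $I(\lambda)=S$, then either $S$ is critical, and there is nothing to prove, or Proposition \ref{all walls} applies. If $I(\lambda)\neq S$, then $h_\lambda\leq h-1$ and so $p\geq h+h_\lambda-3$. For each component $K$ of $I(\lambda)$ we have $p\geq2h(K)-4$, and by induction the $G(K)$-module $\nabla_K(\lambda)$ has a $p$-filtration. We conclude by Lemma \ref{components} and Theorem \ref{intro}(1).
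\end{proof}

\begin{cor}\label{finite}
Assume $p\geq2h-4$. If $\nabla(\lambda)$ has a $p$-filtration for the finitely many $\lambda\in X^+$ with $I(\lambda)=S$, then all dual Weyl modules for $G$ have $p$-filtrations.
\end{cor}

\begin{proof}
Let $J$ be critical for some $\lambda\in X^+$. Note that this forces $h\geq3$. Let $\mu$ be the weight which has the same coordinates as $\lambda$ on $J$ and coordinates $0$ outside $J$. Then $I(\mu)=S$, so $\nabla_J(\mu)$ has a $p$-filtration by (f). The modules $\nabla_J(\mu)$ and $\nabla_J(\lambda)$ agree on $G(J)$. Now use Lemma \ref{components} and Theorem \ref{critical}.
\end{proof}

\begin{example}
\begin{enumerate}
\item If no two roots in $I(\lambda)$ are adjacent, then $h_\lambda\leq2$ and $\nabla(\lambda)$ has a $p$-filtration for $p\geq h-1$. The bound in \cite{A19} for $h_\lambda=2$ is $p\geq 2(h-2)$. If $h\geq4$ and all components of $I(\lambda)$ have type $A_1$ or $A_2$, then $p\geq h$ suffices.

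\item If $p\geq2h-4$, then $\nabla(m\lambda)$ has a $p$-filtration for every $\lambda\in X^+$ and every integer $m\geq p(h-2)$. Indeed, the roots in $I=I(m\lambda)$ are orthogonal to $m\lambda$, so that $\nabla_I(m\lambda)$ has dimension one. If $I=S$ we are done, and otherwise Theorem \ref{lifting} applies.

\item All but finitely many $\lambda$ have $I(\lambda)\neq S$. For these weights the sufficient lower bounds on $p$ in the exceptional types are as follows.
$$\begin{array}{l|ccccc}
 & G_2&F_4&E_6&E_7&E_8\\ \hline
h&6&12&12&18&30\\
\text{largest }h_\lambda&2&6&8&12&18\\
(h-2)h_\lambda&8&60&80&192&504\\
\text{Theorem \ref{intro}}&5&19&34&76&169
\end{array}$$
\end{enumerate}
\end{example}

\section{$p^n$-filtrations}

Fix $n\geq1$ and put $q=p^n$. In this section only, we write $\lambda=\lambda^0+q\lambda^1$ with $\lambda^0\in X_n$, and we define $I(\lambda)$, $h_\lambda$ and the critical subsets in terms of this $\lambda^1$. A $p^n$-filtration is one with quotients $L(\mu^0)\otimes\nabla(\mu^1)^{(n)}$. The passage from $p$-filtrations to $p^n$-filtrations in \cite[Section 3]{A19} uses that all dual Weyl modules have $p$-filtrations, which we do not know for our primes. However, our proofs apply directly.

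\begin{thm}
Theorems \ref{intro} and \ref{critical} and Corollary \ref{finite} hold for $p^n$-filtrations, with the same bounds on $p$.
\end{thm}

\begin{proof}
In Section 2 replace $G_1$, $V_1$, $X_1$ and the first Frobenius twist by $G_n$, $V_n$, $X_n$ and the $n$-th twist. The references given for (a), (e) and (f) cover all $n$, while (b), (c), (d) and Lemma \ref{B-modules} do not involve $n$. It remains to check the two weight estimates.

The module $\Ind_B^{G_nB}\lambda$ has the same character as $L((q-1)\rho)\otimes(\lambda-(q-1)\rho)$. So its weights have the form $q\lambda^1+(\lambda^0-(q-1)\rho)+\eta$, where $|\langle\eta,\beta^\vee\rangle|\leq(q-1)(h-1)$ for all roots $\beta$. Let $L(\sigma)\otimes q\nu$ be a composition factor. Its highest weight gives
$$q\langle\nu-\lambda^1,\alpha_0^\vee\rangle\leq(q-1)(h-1),$$
and its lowest weight gives $q\langle\nu-\lambda^1,\alpha^\vee\rangle\geq-(q-1)h$ for $\alpha\in S$. These inequalities imply \eqref{estimates}.

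In \eqref{weights} we now have $0\leq n_\beta\leq q-1$. The proof of Lemma \ref{parabolic Verma} then yields $q\langle\kappa,\gamma^\vee\rangle\leq(q-1)(h-1)$, and so $\langle\kappa,\gamma^\vee\rangle\leq h-2$ as before.
\end{proof}

\section{Jantzen's question for almost all weights}

We return to $n=1$.

\begin{prop}\label{count}
Let $0<\varepsilon<1$, assume $h\leq(1-\varepsilon)p$, and put $m=\min\{\varepsilon p,\sqrt p\}$. Then the proportion of $\lambda\in X_2$ for which $\nabla(\lambda)$ has no $p$-filtration is at most $p^2(1-\varepsilon)^{m/4}$.
\end{prop}

\begin{proof}
Both conditions in Theorem \ref{intro} hold if $I(\lambda)=\emptyset$. They also hold if $h_\lambda\leq m$, for then $h+h_\lambda\leq p$ and $\frac12h_\lambda(h_\lambda+1)\leq h_\lambda^2\leq p$. So if $\nabla(\lambda)$ has no $p$-filtration, then $I(\lambda)$ contains a non-empty connected subset $J$ with $h(J)>m$. The Coxeter number of an irreducible root system is at most four times its rank, and hence $|J|>m/4$.

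When $\lambda$ is chosen uniformly in $X_2$, the coordinates $\langle\lambda^1,\alpha^\vee\rangle$ are independent and uniformly distributed in $\{0,\dots,p-1\}$. A given $J$ as above is therefore contained in $I(\lambda)$ with probability
$$\Bigl(\frac{h-2}{p}\Bigr)^{|J|}\leq(1-\varepsilon)^{m/4}.$$
Inspection of the Dynkin diagrams shows that $S$ has at most $|S|^2<p^2$ non-empty connected subsets. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost all}]
Take $\varepsilon=p^{-1/3}$ in Proposition \ref{count}. Then $m=\sqrt p$, and $(1-\varepsilon)^{m/4}\leq\exp(-\varepsilon m/4)=\exp(-p^{1/6}/4)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item No condition of the form $p\geq c\,h\,h_\lambda$ with a constant $c>0$ leads to such a result. To see this fix $\varepsilon$, take $G=SL_h$ with $h=\lfloor(1-\varepsilon)p\rfloor$, and let $p\to\infty$. The condition bounds the number of consecutive roots in $I(\lambda)$ by a constant. But the simple roots lie in $I(\lambda)$ independently, each with probability tending to $1-\varepsilon$. So the proportion of $\lambda\in X_2$ satisfying the condition tends to $0$.

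\item We have not been able to decide whether $p\geq2h-4$, or some other linear bound, suffices for all weights. By Theorem \ref{critical} any counterexample with $p\geq2h-4$ already occurs in a Levi subgroup of Coxeter number $h(J)>\sqrt{2p}-1$, at a weight whose coordinates on $J$ are all smaller than $p(h(J)-2)$.
\end{enumerate}
\end{rem}

\end{document}
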